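\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[compress]{cite}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bx}{\bar{x}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}

\title{The complete intersection problem for $d$-wise intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of sets is \textit{$d$-wise $t$-intersecting} if any $d$ of its members have at least $t$ common elements. Frankl conjectured in 1977 that the maximum size of such a family of $k$-element subsets of $[n]$ is always attained by one of the families
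\[ \A_i = \{ A \in \tbinom{[n]}{k} : |A \cap [t+di]| \geq t+(d-1)i \}. \]
The case $d=2$ is the Ahlswede-Khachatrian Theorem, and another special case is the Erd\H{o}s Matching Conjecture. We prove Frankl's conjecture whenever $n$ is large compared with $\min\{n-k,n/d\}$, provided that $t \geq d$ or $n \geq dk/(d-2)$. For fixed $n-k$ we also prove a version for non-trivial families, which gives the bound conjectured by O'Neill and Verstra\"ete for all large $n \geq dk/(d-3)$. The main step is a sharp tail inequality for sums of bounded random variables.
\end{abstract}

\section{Introduction}

The Erd\H{o}s-Ko-Rado Theorem~\cite{EKR} says that for large $n$, a family of $k$-element subsets of $[n]=\{1,\dots,n\}$ in which any two sets share $t$ elements has at most $\binom{n-t}{k-t}$ members. More generally, for $d \geq 2$ and $1 \leq t \leq k \leq n$, a family $\F \subset \binom{[n]}{k}$ is \textit{$d$-wise $t$-intersecting} if any $d$ of its members, not necessarily distinct, have at least $t$ common elements. The natural examples are the \textit{Frankl families}
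\[ \A_i = \{ A \in \tbinom{[n]}{k} : |A \cap [t+di]| \geq t+(d-1)i \}, \qquad 0 \leq i \leq (n-t)/d. \]
Ahlswede and Khachatrian~\cite{AK} showed that for $d=2$ no other examples are needed.

\begin{thm}[Ahlswede-Khachatrian]\label{thm:AK}
If $d=2$ and $\F \subset \binom{[n]}{k}$ is $d$-wise $t$-intersecting, then $|\F| \leq \max_i |\A_i|$.
\end{thm}

Frankl~\cite{F77} had conjectured this for every $d$; see also~\cite{FW1}.

\begin{conj}[Frankl]\label{conj:frankl}
If $\F \subset \binom{[n]}{k}$ is $d$-wise $t$-intersecting, then $|\F| \leq \max_i |\A_i|$.
\end{conj}

For $d \geq 3$, much of the work on Conjecture~\ref{conj:frankl} concerns the star $\A_0$. Frankl~\cite{F76} settled $t=1$, where the star is extremal for $n \geq dk/(d-1)$. Frankl and Wang proved that it is extremal for $n \geq (2.5t)^{1/(d-1)}(k-t)+k$~\cite{FW1}, and found the exact range for $d=3$ and large $t$~\cite{FW2}.

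Taking complements turns the conjecture into a Tur\'an problem. A family has \textit{property $U(d,q)$} if any $d$ of its members cover at most $q$ elements. With $\ell=n-k$ and $q=n-t$, one asks for the largest family of $\ell$-sets with this property. Frankl and Kupavskii~\cite{FK} solved this problem for $n$ large enough in terms of $\ell$, $d$ and $q$, and Lu and Zhang~\cite{LZ} settled the case $\ell=3$, $q=2d+1$. The case $q=d\ell-1$ is the Erd\H{o}s Matching Conjecture~\cite{E}. For fixed $\ell$ and large $d$, it was recently proved by Cao, Liu and Zhang~\cite{CLZ} for $n \geq (\ell+1)(d-1)$, and then by Chi, Sun and Wang~\cite{CSW} for all $n$. Only two of the Frankl families compete in the matching problem, whereas for general $q$ each of $\A_0,\dots,\A_{\ell-1}$ is the largest in some range. Our main theorem covers all of these families and the transitions between them.

\begin{thm}\label{thm:main}
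For every $C$ there exists $n_0(C)$ with the following property. Let $n \geq n_0(C)$ and $\min\{n-k,n/d\} \leq C$, and suppose that $t \geq d$ or $d(n-k) \geq 2n$. If $\F \subset \binom{[n]}{k}$ is $d$-wise $t$-intersecting, then
\[ |\F| \leq \max_i |\A_i|. \]
\end{thm}

For $d \geq 3$, the condition $d(n-k) \geq 2n$ reads $n \geq dk/(d-2)$. For every uniformity $\ell$ and all large $n$, Theorem~\ref{thm:main} solves the problem of Frankl and Kupavskii simultaneously for all $d$ and all $q \leq n-d$.

A $d$-wise $t$-intersecting family $\F$ is \textit{non-trivial} if $|\bigcap \F|<t$. For $t=1$, Hilton and Milner~\cite{HM} conjectured that for large $n$ the largest non-trivial family is $\A_1$ or one other explicit family. O'Neill and Verstra\"ete~\cite{OV} proved this, and conjectured that it holds for all $n \geq dk/(d-1)$. Balogh and Linz~\cite{BL} verified it for $n>(1+d/2)(k-d+2)$, while Tokushige~\cite{T} found counterexamples near the lower end of the range. We obtain the following.

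\begin{thm}\label{thm:nontrivial}
For every $\ell \geq 2$ there exists $n_1(\ell)$ with the following property. Let $n \geq n_1(\ell)$ and $k=n-\ell$, and let $\F \subset \binom{[n]}{k}$ be non-trivial and $d$-wise $t$-intersecting. If $t \geq d$, then $|\F| \leq \max_{i \geq 1}|\A_i|$. If $t<d$ and $(d+t)\ell \geq 3n$, then $|\F| \leq |\A_1|$.
\end{thm}

Both bounds are sharp, since every non-empty $\A_i$ with $i \geq 1$ is non-trivial. For $t=1$ and $d>3$, the theorem applies as soon as $n \geq dk/(d-3)$ and $n \geq n_1(n-k)$.

Both theorems rest on a probabilistic inequality. For an integer $\ell \geq 2$ and reals $\tau \geq 1$ and $0 \leq \omega \leq \ell-1$, put
\begin{equation}\label{eq:fj}
\nu=\ell+\tau-\omega, \qquad \mu_j=\frac{\max\{j-\omega,0\}}{\nu}, \qquad f_j=\Prob(\mathrm{Bin}(\ell,\mu_j) \geq j), \qquad f=\max_{1 \leq j \leq \ell} f_j.
\end{equation}

\begin{thm}\label{thm:tail}
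Let $X_1,\dots,X_\ell$ be independent copies of a random variable $X \in [0,1]$, and let $\theta \geq \max\{1,\nu\,\E X+\omega\}$. Then
\[ \Prob(X_1+\dots+X_\ell \geq \theta) \leq f. \]
If equality holds, then for some $j$ with $f_j=f$ we have $\theta=j$, and $X$ is $\{0,1\}$-valued with mean $\mu_j$. Moreover, $j=1$ if $\omega=0$.
\end{thm}

The case $\omega=0$ is the sharp form of Feige's inequality for identically distributed variables. It is due to Fu, Han, Wang, Yan, Zhang and Zhou~\cite{FHW} (see also~\cite{NW}), with the equality case in~\cite{CLZ}. Fu et al.\ combine a theorem of Vlassis and Thomas~\cite{VT} with Gr\"unbaum-type inequalities for a simplex. We follow their plan. The new ingredient is the solution of the resulting geometric problem for $\omega>0$, in which there are $\ell$ competing optima. The passage from set families to sums of random variables goes back to Alon et al.~\cite{AFH}, and as in~\cite{CLZ,CSW} we obtain exact results through stability.

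Section~\ref{sec:prelim} contains the combinatorial lemmas. In Section~\ref{sec:method} we prove Theorem~\ref{thm:tail} and apply it to set families, and in Section~\ref{sec:proof} we deduce Theorems~\ref{thm:main} and~\ref{thm:nontrivial}. When an interval is used as a set of elements of $[n]$, it stands for the integers it contains.

\section{Preliminaries}\label{sec:prelim}

Here we pass to complements, and then show that a counterexample cannot be close to a Frankl family.

\subsection{Basic Properties}

Throughout the paper we write
\[ \ell=n-k, \qquad q=n-t, \qquad s=d\ell-q, \qquad p_j=q-d(\ell-j)=dj-s. \]
A family $\F$ is $d$-wise $t$-intersecting exactly when the family $\G \subset \binom{[n]}{\ell}$ of its complements has property $U(d,q)$, and it is non-trivial exactly when $|\bigcup \G|>q$. After relabelling, $\A_{\ell-j}$ becomes
\[ \B_j=\{B \in \tbinom{[n]}{\ell} : |B \cap [p_j]| \geq j\}, \qquad 0 \leq j \leq \ell, \]
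where we set $\B_j=\emptyset$ if $p_j<0$. Thus $\B_\ell=\binom{[q]}{\ell}$, and $\B_0=\binom{[n]}{\ell}$ if $s \leq 0$. The first lemma is standard; compare~\cite{OV,FW1}.

\begin{lemma}\label{lemma:greedy}
Let $\h$ be a family of $a$-sets with property $U(d,q)$ and $|\bigcup \h|>q$. Then $\h$ has property $U(r,q-d+r)$ for $1 \leq r \leq d$. In particular, $q \geq d+a-1$.
\end{lemma}

\begin{proof}
Suppose that $r$ members cover more than $q-d+r$ elements. Add members one at a time, each covering a new element, until more than $q$ elements are covered. At most $d-r$ members are added, a contradiction.
\end{proof}

A family is \textit{shifted} if it is closed under replacing an element of a member by a smaller element outside that member. Shifting preserves size and property $U(d,q)$, see~\cite{F87}. The next lemma is the complementary form of a criterion of Frankl~\cite{F87}.

\begin{lemma}\label{lemma:witness}
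Let $\G \subset \binom{[n]}{\ell}$ be shifted with property $U(d,q)$, and let $s \geq 1$. For any $G_1,\dots,G_d \in \G$ there is $x \in [q]$ with $\sum_i |G_i \cap [x]| \geq x+s$.
\end{lemma}

\begin{proof}
Otherwise, choose a counterexample whose union is as large as possible. Then $\sum_i |G_i \cap [x]|<x+s$ for all $x \geq 0$, as this is automatic for $x=0$ and for $x>q$. Let $y$ be the least uncovered element. The total overlap $d\ell-|\bigcup G_i|$ is at least $s$, while the overlap inside $[y-1]$ is less than $s$. So there is a least $z>y$ which is covered more than once. Replace $z$ by $y$ in one of the sets. The sums change only for $y \leq x<z$, where they are now at most $(y+s-2)+(x-y+1)<x+s$. We have found a counterexample with a larger union.
\end{proof}

\subsection{Structure of Counterexamples}

Fix $\ell \geq 2$. A \textit{bad sequence} is a sequence of quadruples $(n,d,q,\G)$ with $n \to \infty$ and $t \geq d$, in which $\G \subset \binom{[n]}{\ell}$ is shifted, has property $U(d,q)$, and satisfies $|\G|>\max_j |\B_j|$. Asymptotic notation refers to such a sequence, and we pass to subsequences freely. Since $\G$ is larger than $\B_0$ and $\B_\ell$, Lemma~\ref{lemma:greedy} gives
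\begin{equation}\label{eq:range}
d+\ell-1 \leq q<d\ell.
\end{equation}
Hence $s \geq 1$ and $t \geq n/(\ell+1)$. It follows that $|\B_j|=\Theta(p_j^jn^{\ell-j})$ whenever $p_j \geq j$.

\begin{lemma}\label{lemma:local}
There is no bad sequence in which, for some fixed $j \geq 1$ with $p_j \geq j$, the following all hold:
\begin{itemize}
\item[\textup{(a)}] $|\B_j \setminus \G|=o(|\B_j|)$;
\item[\textup{(b)}] $j=1$ or $s=\Omega(d)$;
\item[\textup{(c)}] $p_j=\Omega(n)$, or the maximum degree of $\G \setminus \B_j$ is $o(p_j^{j-1}n^{\ell-j})$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $p=p_j$. Let $e \geq 0$ be the least integer such that $\G$ contains every set with $j$ elements in $[p-e]$ and $\ell-j$ elements in $(p,n-t/2]$. If $e \geq 1$, then by minimality and shiftedness, $\G$ misses every set with $j$ elements among the last $e+j-1$ elements of $[p]$ and $\ell-j$ elements in $(n-t/2,n]$. There are $\Omega(e^jn^{\ell-j})$ such sets, so (a) gives $e=o(p)$. In particular $e=o(d)$, and $p$ is large whenever $e \geq 1$.

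Fix a small constant $\delta \in (0,1/4)$. Call $y \in (p-e,p]$ \textit{strong} if $\G$ contains every set consisting of $y$, of $j-1$ elements of $[1,\delta p]$, and of $\ell-j$ elements of $(p,p+\delta t]$. Otherwise call $y$ \textit{weak}. By shiftedness, the weak elements form an interval $(p-m,p]$ with $0 \leq m \leq e$. If $y$ is weak, then $\G$ misses every set consisting of $y$, of $j-1$ elements of $(\delta p,p-e]$, and of $\ell-j$ elements of $(p+\delta t,n]$. Therefore
\begin{equation}\label{eq:missing}
|\B_j \setminus \G| \geq c\,m\,p^{j-1}n^{\ell-j},
\end{equation}
where $c>0$ depends only on $\ell$.

\medskip
We claim that $\G \setminus \B_j$ has no $m+1$ members which are pairwise disjoint outside $[p]$. Suppose that it does. By shiftedness we may assume that each of them meets $[p]$ in exactly $[j-1]$. We will add $d-m-1$ further members of $\G$.

Partition $[j,p-m]$ into groups of size $j$, with at most one smaller group, so that each strong element is grouped with $j-1$ elements of $[j,\delta p]$. This is possible because $e=o(p)$. By (b) and $m=o(d)$ we have $m(j-1) \leq s-1$, which is equivalent to $p-m-j+1 \leq (d-m-1)j$. So there are at most $d-m-1$ groups. Enlarge the smaller group to a $j$-subset of $[p-e]$, and add copies of $[j]$ until there are exactly $d-m-1$ groups.

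Now extend each group in turn by the $\ell-j$ smallest unused elements above $p$, starting with the groups that contain a strong element. These groups receive elements at most $p+\ell(e+1) \leq p+\delta t$. The other groups receive elements at most $q+m+1 \leq n-t/2$. So all the resulting sets lie in $\G$. Together with the first $m+1$ sets, they cover
\[ (p-m)+(m+1)(\ell-j+1)+(d-m-1)(\ell-j)=q+1 \]
elements. This contradiction proves the claim.

\medskip
By the claim, some set of at most $\ell m$ elements above $p$ meets every member of $\G \setminus \B_j$. As $|\G|>|\B_j|$, we have $m \geq 1$, so $p$ is weak. Let $z>p$ and $z \in G \in \G \setminus \B_j$. If $G \setminus \{z\}$ avoided $[1,\delta p] \cup (p,p+\delta t]$, then $G$ would have no element up to $\delta p$, at most $j-1$ elements up to $p$, and at most $j$ elements up to $p+\delta t$. Shiftedness would then make $p$ strong. Hence $z$ lies in at most $\delta n^{\ell-1}$ members of $\G \setminus \B_j$. If $\delta$ is small enough, then either alternative in (c) together with \eqref{eq:missing} gives $|\G \setminus \B_j| \leq |\B_j \setminus \G|$, a contradiction.
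\end{proof}

Next we deal with the case $n/d \to \infty$. This overlaps with the results of Frankl and Kupavskii~\cite{FK}, but we also need the parameters at which two Frankl families have nearly equal size.

\begin{lemma}\label{lemma:sparse}
There is no bad sequence with $n/d \to \infty$.
\end{lemma}

\begin{proof}
Call $G \cap [q]$ the \textit{trace} of $G$, and let $\h_a$ be the family of traces of size $a$ of members of $\G$. Each $\h_a$ is shifted. By Lemma~\ref{lemma:witness}, any $d$ traces $H_1,\dots,H_d$ of members of $\G$ satisfy
\begin{equation}\label{eq:overlap}
\sum_i |H_i|-\Big|\bigcup_i H_i\Big| \geq s.
\end{equation}
Thus $\h_a$ has property $U(d,p_a)$, and it is empty if $p_a<a$. Let $j$ be least with $p_j \geq j$. By \eqref{eq:range} we have $1 \leq j \leq \ell-1$, and $|\B_{j+1}|=\Theta(d^{j+1}n^{\ell-j-1})$. Since $p_j \leq d+j-2$, Lemma~\ref{lemma:greedy} shows that $\h_j \subset \binom{[p_j]}{j}$. Note also that there are $O(d^an^{\ell-a})$ sets with trace of size at least $a$, and each element lies in $O(d^{a-1}n^{\ell-a})$ of them. We may assume that $p_j=\Omega(d)$ or $p_j=o(d)$.

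\medskip
Suppose first that $\h_j \neq \emptyset$. All members of $\G \setminus \B_j$ have trace of size at least $j+1$. If $p_j=\Omega(d)$, there are $o(|\B_j|)$ of them. If $p_j=o(d)$, then $\h_{j+1}$ has no $p_j+1$ pairwise disjoint members, because these and $d-p_j-1$ copies of a member of $\h_j$ would violate \eqref{eq:overlap}. So $|\h_{j+1}|=O(p_jd^j)$, and $|\G \setminus \B_j|=o(|\B_{j+1}|)$. In both cases $|\G \cap \B_j|=(1-o(1))|\G|$. This gives condition (a) of Lemma~\ref{lemma:local}, and also $|\B_{j+1}|=O(|\B_j|)$. Condition (b) holds since $p_{j-1} \leq j-2$ forces $s \geq d$ when $j \geq 2$. The maximum degree of $\G \setminus \B_j$ is $O(d^jn^{\ell-j-1})$. This gives (c) at once if $p_j=\Omega(d)$. Otherwise it is $O(|\B_j|/d)=o(|\B_j|/p_j)$, which again gives (c). So Lemma~\ref{lemma:local} applies.

\medskip
Now suppose that $\h_j=\emptyset$. Then $|\B_j|<|\G|=O(d^{j+1}n^{\ell-j-1})$, so $p_j=o(d)$ and $s=\Omega(d)$. Only $o(|\B_{j+1}|)$ sets have trace of size at least $j+2$, so $|\h_{j+1}|=\Omega(d^{j+1})$. Hence $\h_{j+1}$ has $r=p_j+1$ pairwise disjoint members, and they cover at least $2r>p_{j+1}-d+r$ elements. By Lemma~\ref{lemma:greedy}, $\h_{j+1} \subset \binom{[p_{j+1}]}{j+1}$. So all members of $\G \setminus \B_{j+1}$ have trace of size at least $j+2$. As $p_{j+1} \geq d$, Lemma~\ref{lemma:local} applies with $j+1$ in place of $j$.
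\end{proof}

\section{The Dirichlet calibration method}\label{sec:method}

\subsection{The Vlassis-Thomas Theorem}

Let $E_0,\dots,E_\ell$ be independent standard exponential variables. For non-zero $y=(y_0,\dots,y_\ell)$, define
\[ K(y)=\Prob(y_0E_0+\dots+y_\ell E_\ell \leq 0). \]
The function $K$ is continuous and invariant under positive scaling. Dividing the $E_i$ by their sum gives a uniform point of the standard simplex, so $K(y)$ is the proportion of the simplex that lies in a half-space. We use the following result \cite[Theorem 1]{VT}, which is also stated in~\cite{FHW}.

\begin{thm}[Vlassis-Thomas]\label{thm:VT}
Let $X_1,\dots,X_\ell$ be independent non-negative random variables with means at most $\mu$, where $\mu>0$. Then for $0 \leq \beta \leq 1$,
\[ \Prob\big(K(-\mu,X_1-\mu,\dots,X_\ell-\mu) \leq \beta\big) \leq \beta. \]
\end{thm}

\subsection{Sections of a Simplex}

We keep the notation \eqref{eq:fj} and put $\alpha=\tau-1 \geq 0$. Let $\Gamma$ be the set of non-zero $y \in \R^{\ell+1}$ with
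\begin{equation}\label{eq:cone}
y_0+\dots+y_\ell \geq \omega \max_i y_i-\alpha \min_i y_i.
\end{equation}
Our aim is to maximize $K$ on $\Gamma$.

\begin{prop}\label{prop:simplex}
The maximum of $K$ on $\Gamma$ is $f$. Every maximizer gives equality in \eqref{eq:cone} and has exactly two distinct entries. If the larger one occurs $j$ times, then $f_j=f$. If $\omega=0$, then $f_j=f$ only for $j=1$.
\end{prop}

We need two lemmas. The first describes the gradient of $K$. Suppose that $y$ has entries of both signs. Then the density $\varphi$ of $\sum y_iE_i$ is continuous, positive and log-concave. Put
\[ g_y(z)=\int_0^\infty \varphi(-zu)e^{-u}\,du. \]
This is the density at $0$ of $\sum y_iE_i+zE$, where $E$ is a further independent exponential variable.

\begin{lemma}\label{lemma:gradient}
On the set of vectors with entries of both signs, $g_y(z)$ is positive and jointly continuous, and $\partial K/\partial y_i=-g_y(y_i)$. If $z_1<z_2<z_3$, then
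\begin{equation}\label{eq:unimodal}
g_y(z_2)>\min\{g_y(z_1),g_y(z_3)\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $y$ has two non-zero entries, the characteristic function of $\sum y_iE_i+zE$ decays quadratically, locally uniformly in $(y,z)$. This gives continuity. Let $W$ be the sum of the terms other than $y_iE_i$. Comparing characteristic functions shows that
\[ \Prob(W+y_iE_i \leq 0)-\Prob(W+zE_i \leq 0)=(z-y_i)g_y(z), \]
and the formula for the derivative follows.

For \eqref{eq:unimodal} we use a theorem of Ball~\cite{B} (see~\cite{Kl} for functions that are not even): if $\Phi$ is a positive integrable log-concave function on $\R^2$ and $c>0$, then the set $\{v : \int_0^\infty \Phi(uv)\,du \geq c\}$ is convex. Take $\Phi(v_1,v_2)=\varphi(-v_1)e^{-|v_2|}$ and intersect with the line $v_2=1$. This shows that every set $\{z : g_y(z) \geq c\}$ is an interval. On each side of $0$, the function $g_y$ is positive, real analytic and at most $1/|z|$. So it is not constant on any interval, and \eqref{eq:unimodal} follows.
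\end{proof}

The second lemma treats the path between two consecutive candidates. Let $1 \leq j<\ell$, and put
\[ i=\ell-j, \qquad I=i+\alpha, \qquad J=j-\omega, \]
so that $I+J+1=\nu$. For $0 \leq x \leq 1$, take the vector with $j$ entries $1$, one entry $x$ and $i$ entries $0$, and subtract $(J+x)/\nu$ from every entry. The resulting vector $y(x)$ gives equality in \eqref{eq:cone}. Let $\kappa(x)=K(y(x))$. The usual identity between beta and binomial tails gives $\kappa(0)=f_j$ and $\kappa(1)=f_{j+1}$.

\begin{lemma}\label{lemma:path}
The function $\kappa$ has no local maximum at a point $x \in (0,1)$ with $\kappa(x)>0$. If $J>0$, $\alpha=0$ and $3\omega \geq \ell+1$, then $\kappa$ is strictly increasing.
\end{lemma}

\begin{proof}
Write $\bx=1-x$. Add up the exponential variables in each of the three groups, and scale the three sums to have total $\nu$. Call the result $(u,1-z,v)$. Its density is proportional to $u^{j-1}v^{i-1}$, and $\kappa(x)$ is the probability that $u \leq J+xz$. On the boundary of this event we have $u=J+xz$ and $v=I+\bx z$, and from now on $u$ and $v$ denote these two functions. For $0<x<1$ it follows that $\kappa'(x)$ is a positive multiple of
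\[ \int z\,u^{j-1}v^{i-1}\,dz, \]
where the integral is over all $z \leq 1$ with $u,v>0$. If $J \leq 0$, only positive $z$ occur, so $\kappa'(x)>0$ whenever $\kappa(x)>0$. We may therefore assume that $J>0$. Put
\[ u_1=J+x, \quad v_1=I+\bx, \quad L=jIx+iJ\bx, \quad \Delta=Ix-J\bx, \quad S=IJ+Ix^2+J\bx^2. \]
Since $\frac{\partial}{\partial z}(u^jv^i)=(L+\ell x\bx z)u^{j-1}v^{i-1}$, the sign of $\kappa'(x)$ is the sign of
\begin{equation}\label{eq:sign}
\frac{u_1^jv_1^i}{L}-\int u^{j-1}v^{i-1}\,dz.
\end{equation}

Let $x_0=J/(I+J)$ be the zero of $\Delta$. For $x \neq x_0$, substitute $\xi=\bx u/\Delta$, so that $1+\xi=xv/\Delta$. The upper limit becomes $\xi_1=\bx u_1/\Delta$. The lower limit becomes $\xi_0=-1$ if $x<x_0$, and $\xi_0=0$ if $x>x_0$. Multiplying \eqref{eq:sign} by $x^i\bx^j\Delta/|\Delta|^\ell$, we see that $\Delta\kappa'(x)$ has the sign of
\[ H(x)=\frac{\Delta}{L}|\xi_1|^j|1+\xi_1|^i-\int_{\xi_0}^{\xi_1}|\xi|^{j-1}|1+\xi|^{i-1}\,d\xi. \]
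Note that $H(x) \to 0$ as $x \to 0$ and as $x \to 1$. Direct calculation gives
\[ \Big(\frac{\Delta}{L}\Big)'=\frac{\ell IJ}{L^2}, \qquad \xi_1'=-\frac{S}{\Delta^2}, \qquad \xi_1(1+\xi_1)=\frac{x\bx u_1v_1}{\Delta^2}, \qquad j(1+\xi_1)+i\xi_1=\frac{L+\ell x\bx}{\Delta}, \]
and hence
\[ H'(x)=\frac{\ell x\bx\,|\xi_1|^{j-1}|1+\xi_1|^{i-1}}{L^2\Delta^2}\,(IJu_1v_1-SL). \]
We have $u_1v_1-S=\nu x\bx$ and $L/(IJ)=1+\omega x/J-\alpha\bx/I$. So $H'$ has the sign of
\[ Q(x)=\nu x\bx+S\Big(\frac{\alpha\bx}{I}-\frac{\omega x}{J}\Big)=c_0\bx^3+c_1x\bx^2+c_2x^2\bx+c_3x^3, \]
where
\begin{align*}
c_0&=\alpha J(I+1)/I, & c_1&=(1+2\alpha)J-(\omega-1)(I+1),\\
c_3&=-\omega I(J+1)/J, & c_2&=(1+\alpha)J-(i-1)-2(\omega-1)I.
\end{align*}
Here $c_0 \geq 0 \geq c_3$. If $\omega \leq 1$ then $c_1>0$, and if $\omega>1$ then $c_1 \geq c_2$ and $c_3<0$. So $Q$ is not the zero polynomial, and no negative term of $c_0,c_1,c_2,c_3$ precedes a positive one. By Descartes' rule of signs in the variable $x/\bx$, there is $x_1 \in [0,1]$ such that $Q>0$ on $(0,x_1)$ and $Q<0$ on $(x_1,1)$.

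The limits of $H$ at $0$ and $1$ now show that $H>0$ on $(0,\min\{x_0,x_1\})$ and on $(\max\{x_0,x_1\},1)$. Thus $\kappa'<0$ on the first interval and $\kappa'>0$ on the second. Between $x_0$ and $x_1$, the signs of $Q$ and $\Delta$ agree, so $\mathrm{sgn}(\Delta)H$ is strictly increasing there. Consequently $\kappa$ is strictly decreasing and then strictly increasing, where either part may be empty. This proves the first statement.

If $\alpha=0$ and $3\omega \geq \ell+1$, then $c_0=0$ and $c_1=\nu-\omega(i+1) \leq \ell+1-3\omega \leq 0$. Hence $x_1=0$, and $H$ is decreasing on both sides of $x_0$. So $H<0$ on $(0,x_0)$ and $H>0$ on $(x_0,1)$, which means that $\kappa'>0$ on both intervals.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simplex}]
By scale invariance and compactness there is a maximizer $y$. The endpoints of the paths above show that $K(y) \geq f>0$, so $y_{\min}<0$, where $y_{\min}$ and $y_{\max}$ are the extreme entries of $y$. If $y_{\max} \leq 0$, then $\sum y_i<\ell y_{\max} \leq \omega y_{\max}$, contrary to \eqref{eq:cone}. So Lemma~\ref{lemma:gradient} applies, and we write $g=g_y$. Equality holds in \eqref{eq:cone}, since otherwise we could lower an entry and increase $K$.

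If $\omega>0$, call an entry \textit{free} if it lies strictly between $y_{\min}$ and $y_{\max}$. If $\omega=0$, call it free if it exceeds $y_{\min}$. We claim that at most one entry is free. Suppose that two entries, with values $a \leq b$, are free. Transferring a small amount between them in either direction preserves \eqref{eq:cone}, so $g(a)=g(b)$. Transferring a small amount from a free entry to a minimal entry also preserves \eqref{eq:cone}, so $g(y_{\min}) \geq g(a)$. By \eqref{eq:unimodal} we get $a=b$, and $g(z)>g(a)$ for any fixed $z \in (y_{\min},a)$.

Now replace the two entries by $a-\varepsilon$ and $a+\varepsilon$, and let $g_\varepsilon$ be the function belonging to the new vector. For small $\varepsilon>0$, continuity gives $g_\varepsilon(z)>g_\varepsilon(a-\varepsilon)$. Then \eqref{eq:unimodal} forces $g_\varepsilon(a-\varepsilon)>g_\varepsilon(a+\varepsilon)$. So $K$ has positive derivative in $\varepsilon$ for all small $\varepsilon>0$. This contradicts maximality and proves the claim.

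If $y$ had three distinct entries, it would now be, up to order and scaling, one of the vectors $y(x)$ with $0<x<1$. Lemma~\ref{lemma:path} rules this out. So $y$ has two distinct entries, and $K(y)=f_j$, where $j$ counts the larger ones. Hence the maximum is $f$. Every $j$ with $f_j=f$ comes from such a maximizer. If $\omega=0$, its $j$ larger entries are all free, so $j=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Suppose that $\Prob(\sum X_i \geq \theta) \geq f$. Then $\mu=\E X$ is positive. Let $\Sigma$ be the compact set of points $x \in [0,1]^\ell$ with $\sum x_i \geq \theta$. For $x \in \Sigma$, the vector $y=(-\mu,x_1-\mu,\dots,x_\ell-\mu)$ satisfies
\begin{equation}\label{eq:chain}
\sum_i y_i \geq \theta-(\ell+1)\mu \geq \omega(1-\mu)+\alpha\mu \geq \omega y_{\max}-\alpha y_{\min}.
\end{equation}
So $K_0(x):=K(y)$ is at most $f$, by Proposition~\ref{prop:simplex}. Theorem~\ref{thm:VT} gives
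\[ \Prob\Big(\sum_i X_i \geq \theta\Big) \leq \max_\Sigma K_0 \leq f. \]
This proves the inequality, and shows that $K_0(x)=f$ for some $x \in \Sigma$.

By Proposition~\ref{prop:simplex}, any such $x$ has $j$ coordinates equal to some $a>0$ and the others equal to $0$, where $f_j=f$. Moreover, equality holds throughout \eqref{eq:chain}. Thus $ja=\theta=\nu\mu+\omega$ and $\omega(1-a)=0$. If $\omega=0$, then $j=1$ and $a=\theta \geq 1$. So in all cases $a=1$, $\theta=j$ and $\mu=\mu_j$.

It remains to show that $X \in \{0,1\}$ almost surely. If not, choose a continuous function $\psi \geq 0$ with compact support $T \subset (0,1)$ and $\E\psi(X)>0$. For small $\varepsilon>0$, the variable $X-\varepsilon\psi(X)$ is non-negative and has mean $\mu_\varepsilon \in (0,\mu)$. Define $K_\varepsilon(x)$ in the same way as $K_0(x)$, using $x_i-\varepsilon\psi(x_i)$ and $\mu_\varepsilon$. On the compact set of points of $\Sigma$ with a coordinate in $T$ we have $K_0<f$, and so $K_\varepsilon<f$ for small $\varepsilon$. At all other points of $\Sigma$ we have $K_\varepsilon \leq K_0$. This inequality is strict where $K_0=f$, since there $K_\varepsilon=\Prob(\mathrm{Bin}(\ell,\mu_\varepsilon) \geq j)$. Hence $\max_\Sigma K_\varepsilon<f$. Applying Theorem~\ref{thm:VT} to the variables $X_i-\varepsilon\psi(X_i)$ gives $\Prob(\sum X_i \geq \theta)<f$, a contradiction.
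\end{proof}

We will also need to recognize when $f_\ell$ is the largest of the $f_j$.

\begin{lemma}\label{lemma:compare}
\textup{(i)} If $\tau=1$ and $3\omega \geq \ell+1$, then $f_j<f_\ell$ for $1 \leq j<\ell$.

\noindent\textup{(ii)} If $f_{\ell-1} \leq f_\ell$, then $f_j<f_\ell$ for $1 \leq j \leq \ell-2$.
\end{lemma}

\begin{proof}
For $j \leq \omega$ we have $f_j=0<f_\ell$. So (i) follows from Lemma~\ref{lemma:path}, and in (ii) we may assume that $\ell \geq 3$ and $\omega<\ell-2$. For any integers $i \geq 1$ and $j>\omega$, let $I=i+\alpha$ and $J=j-\omega$, and put
\begin{align*}
P(i,j)&=\int_0^1 i(J+z)^j(I+1-z)^{i-1}\,dz-J^j(I+1)^i\\
&=\int_0^1 j(J+z)^{j-1}(I+1-z)^i\,dz-(J+1)^jI^i.
\end{align*}
Differentiating the binomial tail in its parameter shows that $f_{j+1}-f_j=\binom{\ell}{j}\nu^{-\ell}P(\ell-j,j)$.

By the second formula, $P(i,j)/I^i$ is strictly increasing in $i$. If $\omega \geq 1/2$ and $0 \leq z \leq 1$, then $(1+z/J)^j$ is non-increasing in $j$, because
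\[ \log\Big(1+\frac{z}{J}\Big) \leq \frac{z(J+z/2)}{J(J+z)} \leq \frac{jz}{J(J+z)}. \]
So for $\omega \geq 1/2$, the first formula shows that $P(i,j)/J^j$ is non-increasing in $j$. For $\omega<1/2$ and $j \geq 2$, comparison with the case $\omega=1/2$, $j=2$ gives
\[ \frac{P(1,j)}{J^j} \leq \int_0^1\Big(1+\frac{2z}{3}\Big)^2dz-2<0. \]
The hypothesis of (ii) says that $P(1,\ell-1) \geq 0$, so $\omega \geq 1/2$. For $i \geq 2$ we get $P(i,\ell-1)>0$, and then $P(i,\ell-i)>0$ whenever $\ell-i>\omega$. Thus $f_j<f_{j+1}$ for $\omega<j \leq \ell-2$.
\end{proof}

\subsection{Application to $d$-wise $t$-intersecting Families}

Suppose that $\ell$ is fixed, $d \to \infty$, $t/d \to \tau$ and $s/d \to \omega$. Then $n/d \to \nu$, and
\begin{equation}\label{eq:limit}
|\B_j|\Big/\binom{n}{\ell} \to f_j \qquad \text{for } 1 \leq j \leq \ell.
\end{equation}

\begin{lemma}\label{lemma:dense}
There is no bad sequence with $n=O(d)$.
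\end{lemma}

\begin{proof}
By \eqref{eq:range}, we may assume that $t/d \to \tau \geq 1$ and $s/d \to \omega \in [0,\ell-1]$. Let $a=n^{3/4}$ and $b=\lceil n^{1/2}\rceil$, and let $T$ be the set of multiples of $b$ in $(a,n]$. Let $\G'$ consist of the members of $\G$ that avoid $[1,a]$, so that $|\G \setminus \G'|=o(n^\ell)$. For $G \in \G'$, put $v(G)=(|G \cap [x]|)_{x \in T}$.

Let $v$ be any point of the convex hull of these vectors. By Carath\'eodory's theorem, it is a convex combination of at most $b+1$ of them. Rounding the coefficients to multiples of $1/d$ gives $G_1,\dots,G_d \in \G'$ such that $\sum_i v(G_i)$ is within $\ell(b+1)$ of $dv$ in each coordinate. Apply Lemma~\ref{lemma:witness} to these sets. The element it provides lies in $(a,q]$. Rounding it up to a multiple of $b$, we find $x \in T$ with $dv_x-x-s \geq -3\ell b$. By the minimax theorem, there is a probability vector $(\lambda_x)_{x \in T}$ with
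\[ \sum_{x \in T}\lambda_x\big(d|G \cap [x]|-x-s\big) \geq -3\ell b \qquad \text{for all } G \in \G'. \]

Give $y \in [n]$ the weight $w_0(y)=\sum_{x \geq y}\lambda_x$, and extend weights additively to sets. Then $w_0([n]) \geq a$, and every $G \in \G'$ satisfies
\[ w_0(G) \geq \theta_0:=\frac{w_0([n])+s-3\ell b}{d}=(1-o(1))\frac{w_0([n])+s}{d}. \]
If $\theta_0 \geq 1$, put $w=w_0$ and $\theta_1=\theta_0$. Otherwise put $w=\min\{1,w_0/\theta_0\}$ and $\theta_1=1$. In either case $w:[n] \to [0,1]$ is non-increasing, $w(G) \geq \theta_1 \geq 1$ for all $G \in \G'$, and $\theta_1 \geq (1-o(1))(w([n])+s)/d$. Also $\theta_1 \leq \ell$, since $\G'$ is not empty.

Along a subsequence, $\theta_1$ tends to a limit $\theta$, and the weight of a uniformly random element converges in distribution to some $X \in [0,1]$. Then $\theta \geq \max\{1,\nu\,\E X+\omega\}$. By the portmanteau theorem and \eqref{eq:limit},
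\[ \Prob(X_1+\dots+X_\ell \geq \theta) \geq \limsup \frac{\ell!\,|\G'|}{n^\ell} \geq f. \]
So equality holds in Theorem~\ref{thm:tail}. Thus $\theta=j$, the variable $X$ is $\{0,1\}$-valued with mean $\mu_j>0$, and $j=1$ or $\omega>0$. Since $p_j/n \to \mu_j$, conditions (b) and (c) of Lemma~\ref{lemma:local} hold.

As $w$ is non-increasing, only $o(n)$ elements above $p_j$ have weight greater than $1/(2\ell)$. Every member of $\G' \setminus \B_j$ contains one of them, for otherwise its weight would be at most $j-1/2$. Hence $|\G \setminus \B_j|=o(n^\ell)$. Since $|\G|>|\B_j|$, condition (a) holds as well, and Lemma~\ref{lemma:local} gives a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:nontrivial}}\label{sec:proof}

In both proofs, $\G$ is the family of complements of the members of $\F$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\ell \leq 1$, either $s \leq 0$ or Lemma~\ref{lemma:greedy} gives $|\bigcup \G| \leq q$, and the result follows.

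Next let $\ell \geq 2$ be fixed and $t \geq d$. If there were counterexamples with $n$ arbitrarily large, then shifting them would give a bad sequence. It has a subsequence with $n/d \to \infty$ or with $n=O(d)$, which contradicts Lemma~\ref{lemma:sparse} or Lemma~\ref{lemma:dense}.

\medskip
Now let $\ell \geq 2$ be fixed, $t<d$ and $d\ell \geq 2n$, and consider a sequence of counterexamples with $n \to \infty$. By Lemma~\ref{lemma:greedy}, $d \leq q \leq d\ell/2$. Regard $\G$ as a family on the larger ground set $[q+d]$, where the previous case applies. Along a subsequence, the limiting parameters for this ground set are $\tau=1$ and some $\omega \in [\ell/2,\ell-1]$, so $3\omega \geq \ell+1$. By \eqref{eq:limit} and Lemma~\ref{lemma:compare}(i), the largest of the families $\B_j$ on $[q+d]$ is eventually $\B_\ell$. Hence $|\G| \leq \binom{q}{\ell}$, a contradiction.

\medskip
Finally, suppose that $n/d \leq C$, where we may assume that $C \geq 2$ is an integer. Fix an integer $h \geq 2C$ with
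\[ (1-1/C)^{h-C}(Ch)^C<1/2. \]
The cases above cover $\ell \leq h$, so let $\ell>h$. By Lemma~\ref{lemma:greedy} we may assume that $q \geq d \geq n/C$. The family $\h$ of all $h$-subsets of members of $\G$ has property $U(d,q)$. Since $dh \geq 2n$, the theorem is already proved for $\h$. In uniformity $h$, the family $\B_{h-i}$ is empty for $i>C$. For $1 \leq i \leq C$ and large $n$, its size is at most
\[ \binom{q-d}{h-i}n^i \leq (1-1/C)^{h-C}(Ch)^C\,\frac{q^h}{h!}<\binom{q}{h}. \]
Thus $|\h| \leq \binom{q}{h}$. By the Kruskal-Katona Theorem (see~\cite{F87}), a family of more than $\binom{q}{\ell}$ sets of size $\ell$ has more than $\binom{q}{h}$ subsets of size $h$. Hence $|\G| \leq \binom{q}{\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nontrivial}]
Consider a sequence of counterexamples with $n \to \infty$. Put $D=d+t$ and $p=n-D$. By Lemma~\ref{lemma:greedy}, $p \geq \ell-1$, and $\G$ has property $U(r,p+r)$ for $2 \leq r \leq d$. Write $\B_j(r)$ for the family $\B_j$ with parameters $(r,p+r)$ in place of $(d,q)$. Then
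\[ |\B_\ell(r)|=\binom{p+r}{\ell} \qquad \text{and} \qquad |\B_{\ell-1}(r)|=\binom{p}{\ell}+D\binom{p}{\ell-1}=|\A_1|. \]
Let $r_0=\min\{d,\lfloor D/2\rfloor\}$. For $2 \leq r \leq r_0$, Theorem~\ref{thm:main} gives $|\G| \leq \max_j|\B_j(r)|$. Call $r$ \textit{high} if this maximum is attained at $j=\ell$.

We claim that $r_0$ is high. If $t \geq d$, then $r_0=d$, and otherwise $\G$ would not be a counterexample. If $t<d$ and $D\ell \geq 3n$, then the limiting parameters for $r_0$ satisfy $\tau=1$ and $2 \leq \nu \leq 2\ell/3$. So $\omega=\ell+1-\nu$ satisfies $3\omega \geq \ell+1$, and Lemma~\ref{lemma:compare}(i) applies.

On the other hand, $2$ is not high for large $n$, since $|\B_\ell(2)| \geq |\B_{\ell-1}(2)|$ is equivalent to $(D-2)(p-\ell+2) \leq \ell-1$. So there is $r$ with $2 \leq r<r_0$ such that $r+1$ is high and $r$ is not. As $|\G|>|\A_1|$, the maximum for $r$ is attained at some $j \leq \ell-2$, which we may take to be fixed.

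Since $\B_j(r)$ is not empty, $p \geq r$. Since $r+1$ is high, we have $p+r+1<(r+1)\ell$ and $D\binom{p}{\ell-1} \leq \binom{2p+1}{\ell}$. Together these give $n=O(r)$. Along a subsequence, $r$ and $r+1$ therefore have the same limiting parameters $\tau \geq 1$ and $\omega \in [0,\ell-1]$, and $f_\ell=f$. By Proposition~\ref{prop:simplex} we have $\omega>0$, so $\B_0(r)$ is empty and $j \geq 1$. But then \eqref{eq:limit} gives $f_j=f_\ell \geq f_{\ell-1}$, contrary to Lemma~\ref{lemma:compare}(ii).
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} falls short of Conjecture~\ref{conj:frankl} in two ways. First, the proof uses compactness. It gives no explicit value of $n_0(C)$, and it does not apply when $d$ is fixed and $n-k$ is proportional to $n$.

\medskip
Second, it leaves out the range where $t<d$ and $d(n-k)<2n$, part of which is the matching problem treated in~\cite{CSW}. The condition $t \geq d$ enters our geometric argument as $\alpha \geq 0$. Without it, the comparison between the Frankl families is delicate. For example, let $n=d\ell$ and $t=0.7d$, and let first $d$ and then $\ell$ tend to infinity. The density of $\A_i$ tends to the probability that a Poisson variable with mean $i+0.7$ is at most $i$. This is about $0.4966$ for $i=0$ and $0.4932$ for $i=1$, yet it tends to $1/2$ as $i \to \infty$. So the star can be larger than $\A_1$ without being extremal.

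\medskip
The constant $3$ in Theorem~\ref{thm:nontrivial} cannot be replaced by any number smaller than $e-1$. In the spirit of Tokushige's counterexamples~\cite{T}, take $\binom{[r\ell]}{\ell}$ together with the sets $[\ell-1] \cup \{x\}$ for $r\ell<x \leq n$. The complements form a non-trivial $d$-wise intersecting family with $d=n-r(\ell-1)-1$. If $d\ell/n \to c>1$ and $\ell$ is large, its density is close to $e^{1-c}$, while that of $\A_1$ is close to $(1+c)e^{-c}$.

\medskip
The main obstacle to proving Conjecture~\ref{conj:frankl} for fixed $n-k$ and all large $n$ is now the following question, which is answered in~\cite{CSW} for $\omega=0$. Does the inequality in Theorem~\ref{thm:tail} hold for all $\tau>0$?

\end{document}
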